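\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Definitions and Notation}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sd}{\mathfrak{S}}
\newcommand{\ind}[3]{\mathrm{N}_{#1}(#2;#3)}
\newcommand{\val}{\mathcal{V}}
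\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Constancy and boundedness of the index of reducibility]
{Constancy and boundedness of the index of\\
reducibility of parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a finitely generated module of dimension $d$ over a
Noetherian local ring $(A,\m)$. We show that if $\m^n$ annihilates
$\HH^i_\m(M)$ for $i<d$, then all parameter ideals for $M$ in
$\m^{n+1}$ have the same index of reducibility. The exponent $n+1$
replaces the exponent $2n$ of Cuong and Quy, and it is optimal for
all $d,n\geq1$. Conversely, $M$ has finite local cohomologies if and
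only if the index is eventually constant on
$M\otimes_A A[\eps]/(\eps^2)$. The converse proposed by Cuong, Quy
and Truong, which uses $M$ alone, is false. We also prove that the
index of reducibility of parameter ideals for $M$ is bounded if and
only if the polynomial type of $M$ is at most two, which answers a
question of Quy.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\m,k)$ is a Noetherian local ring and $M$ is a
finitely generated $A$-module of dimension $d\geq1$. A
\emph{parameter ideal} for $M$ is an ideal $\q\subseteq\m$,
generated by $d$ elements, such that $M/\q M$ has finite length. Its
\emph{index of reducibility} $\ind{A}{\q}{M}$ counts the components
in an irredundant irreducible decomposition of $\q M$. If we write
$\sd(L)=\dim_k(0:_L\m)$ for the socle dimension of a module $L$,
then $\ind{A}{\q}{M}=\sd(M/\q M)$. We put
\[
s_i(M)=\sd(\HH^i_\m(M)),\qquad
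\sigma(M)=\sum_{i=0}^d\binom di s_i(M).
\]
We say that a statement holds for all \emph{deep} parameter ideals
if it holds for all those contained in some fixed power of $\m$. The
index is \emph{eventually constant} on $M$ if it takes a single value
on the deep parameter ideals.

By a theorem of D. G. Northcott \cite{N}, the index is constant on a
Cohen-Macaulay module. S. Goto and H. Sakurai \cite{GS} showed that
it is eventually constant in the Buchsbaum case. M. W. Rogers
\cite{R} asked whether this remains true when $M$ has \emph{finite
local cohomologies}, that is, when $\HH^i_\m(M)$ has finite length
for $i<d$. He proved that it does, with eventual value $\sigma(M)$,
if $d=1$, or if $d=2$ and $M$ has positive depth. After further work
of J. C. Liu and Rogers \cite{LR}, the question was settled by
N. T. Cuong and H. L. Truong. An explicit power of $\m$ was then
found by Cuong and P. H. Quy.

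\begin{theorem}[Cuong-Truong, Cuong-Quy]\label{known}
Suppose $\m^n\HH^i_\m(M)=0$ for all $i<d$, where $n\geq1$. Then
$\ind{A}{\q}{M}=\sigma(M)$ for every parameter ideal
$\q\subseteq\m^{2n}$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{CT} and \cite[Corollary 4.3]{CQ1}.
\end{proof}

Less is known about arbitrary parameter ideals when the local
cohomologies are not finite. Let $E$ be the injective hull of $k$.
The module $K^i(M)=\Hom_A(\HH^i_\m(M),E)$ is finitely generated over
the completion $\hat A$ and has dimension at most $i$. The number
\[
p(M)=\max_{i<d}\ \dim_{\hat A}K^i(M)
\]
is Cuong's \emph{polynomial type} of $M$ \cite{C1,C2}; here
$\dim 0=-\infty$. Thus $p(M)<d$, and $M$ has finite local
cohomologies exactly when $p(M)\leq0$.

Goto and N. Suzuki \cite{GSu} proved that the index is bounded on
the set of all parameter ideals if $p(M)\leq0$, and also for rings of
dimension at most three. They gave a ring of dimension four for which
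it is unbounded. Quy \cite{Q} proved boundedness when $p(M)\leq1$.
For every $M$ the index is constant on a special class of parameter
ideals of the completion \cite{CQ2}. These results leave the following
questions. The second was raised by Cuong, Quy and Truong at the end
of \cite{CQT}, and the third by Quy at the end of \cite{Q}.

\begin{question}\label{questions}
\begin{enumerate}
\item What is the best exponent in Theorem \ref{known}?
\item If $\ind{A}{\q}{M}=\sigma(M)$ for all deep parameter ideals,
must $M$ have finite local cohomologies?
\item Is the index bounded on the parameter ideals for $M$ if and
only if $p(M)\leq2$?
\end{enumerate}
\end{question}

We answer all three. Let $A[\eps]$, with $\eps^2=0$, be the ring of
dual numbers over $A$, and put $L[\eps]=L\otimes_AA[\eps]$ for any
$A$-module $L$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $M$ be a finitely generated module of dimension $d\geq1$ over a
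Noetherian local ring $(A,\m)$.
\begin{enumerate}
\item If $\m^n\HH^i_\m(M)=0$ for all $i<d$, where $n\geq1$, then
\[
\ind{A}{\q}{M}=\sum_{i=0}^d\binom di\sd(\HH^i_\m(M))
\]
for every parameter ideal $\q\subseteq\m^{n+1}$. There is no pair
$d,n\geq1$ for which $n+1$ can be replaced by $n$, even when $M=A$.
\item $M$ has finite local cohomologies if and only if the index is
eventually constant on the $A[\eps]$-module $M[\eps]$.
\item If $p(M)\leq2$, the index is bounded on the set of all
parameter ideals for $M$. If $p(M)\geq3$, every power of $\m$
contains parameter ideals of arbitrarily large index.
\end{enumerate}
\end{theorem}

\begin{proof}
See Theorem \ref{T:exponent} and Example \ref{E:sharp} for (1),
Theorem \ref{T:converse} for (2), and Theorems \ref{T:bounded} and
\ref{T:unbounded} for (3).
\end{proof}

The proof of (1) also shows that the parameter ideals in $\m^{n+1}$
are standard, and it yields a test for the Gorenstein property. By
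(3), eventual constancy on $M$ itself forces $p(M)\leq2$. We close
with examples showing that no better bound on $p(M)$ is possible. For
$p\in\{1,2\}$ and every $d>p$ there is a local domain $A$ of dimension
$d$ and polynomial type $p$ in which every deep parameter ideal has
index $\sigma(A)$. So the answer to Question \ref{questions}(2) is
\emph{no}, and $\eps$ cannot be omitted from Theorem \ref{main}(2).
For the same $p$ and $d$ there are also domains on which the index is
not eventually constant. We do not give a criterion that separates
these two behaviors.

\section{Background and the Optimal Exponent}

We first fix notation for complexes.

\begin{notation}\label{notation}
We write $\lambda$ for length, $\mu$ for the minimal number of
generators, and $e(\q;M)$ for multiplicity. Differentials of
complexes raise degrees.
\begin{enumerate}
\item For a complex $C$ and $x\in A$, let $C(x)$ be the mapping cone
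of multiplication by $x$:
\[
C(x)^i=C^{i+1}\oplus C^i,\qquad
\partial(z,u)=(\partial z,\ xz-\partial u).
\]
There are exact sequences
\begin{equation}\label{cone}
0\to \HH^i(C)/x\HH^i(C)\to\HH^i(C(x))\to(0:_{\HH^{i+1}(C)}x)\to0.
\end{equation}

\item For $\bx=x_1,\ldots,x_r$, put $C(\bx)=C(x_1)\cdots(x_r)$. This
is isomorphic to $\Kos(\bx)\otimes_AC$, where the Koszul complex
$\Kos(\bx)$ lies in degrees $-r,\ldots,0$. For a module $L$, the
module $\HH^{-j}(L(\bx))$ is the Koszul homology $\HH_j(\bx;L)$.

\item Let $\check C$ be the \v{C}ech complex of $M$ on one fixed
system of parameters. It lies in degrees $0,\ldots,d$, and
$\HH^i(\check C)=\HH^i_\m(M)$. If $\bx$ is any system of parameters
for $M$, then $M_f(\bx)$ is exact for all $f\in\m$. Hence the
projection $\check C\to M$ induces isomorphisms
\begin{equation}\label{cech}
\HH^{-j}(\check C(\bx))\cong\HH_j(\bx;M).
\end{equation}

\item If $M$ has finite local cohomologies, a parameter ideal $\q$ is
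\emph{standard} when
\[
\lambda(M/\q M)-e(\q;M)
=\sum_{i=0}^{d-1}\binom{d-1}{i}\lambda(\HH^i_\m(M)).
\]
See \cite{T} for equivalent conditions.
\end{enumerate}
\end{notation}

Cuong and Quy \cite{CQ1} prove Theorem \ref{known} by splitting the
sequences that relate the local cohomology of $M/xM$ to that of $M$.
We follow their plan of removing one parameter at a time, but we do
not ask for a splitting. It is enough to control socles and
annihilators, and the annihilators are controlled by the following
symmetry.

\begin{lemma}\label{L:symmetry}
Let $I$ be an ideal, let $n\geq1$, and let
$\beta\colon I^n\times I^n\to L$ be an $A$-bilinear map. Then
$\beta(x,y)=\beta(y,x)$ for all $x\in I^{n+1}$ and $y\in I^n$.
\end{lemma}

\begin{proof}
For $a_0,\ldots,a_{2n}\in I$ put
\[
F(a_0,\ldots,a_{2n})
=a_0\,\beta(a_1\cdots a_n,\ a_{n+1}\cdots a_{2n}).
\]
We may move $a_0$ into either argument of $\beta$ and then take any
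other factor out of that argument. So $F$ is invariant under every
transposition $(0\ j)$, and therefore under all permutations.
Interchanging the blocks $a_1,\ldots,a_n$ and
$a_{n+1},\ldots,a_{2n}$ gives the assertion for $x=a_0\cdots a_n$ and
$y=a_{n+1}\cdots a_{2n}$. The general case follows by bilinearity.
\end{proof}

\begin{proposition}\label{P:cone}
Let $I\subseteq\m$ be an ideal, let $n\geq1$, and let $C$ be a
complex with $I^n\HH^i(C)=0$ for all $i<t$. Let $x\in I^{n+1}$.
\begin{enumerate}
\item For $i<t$, the sequence
\[
0\to\HH^i(C)\to\HH^i(C(x))\to(0:_{\HH^{i+1}(C)}x)\to0
\]
is exact, and so is the induced sequence of socles.
\item For $i<t-1$, we have $I^n\HH^i(C(x))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sequence is \eqref{cone}, so we need only lift socle
elements. Let $z\in C^{i+1}$ be a cycle whose class is killed by
$\m$. Write $x=\sum_ja_jb_j$ with $a_j\in I^n$ and $b_j\in I$. Choose
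$u_j$ with $\partial u_j=b_jz$, and put $u=\sum_ja_ju_j$. Then
$(z,u)$ is a cycle of $C(x)$ lifting $z$. Given $s\in\m$, choose $v$
with $\partial v=sz$. We have
\[
s(z,u)-\partial(v,0)=(0,\ su-xv)
=\Bigl(0,\ \sum_ja_j(su_j-b_jv)\Bigr).
\]
Each $su_j-b_jv$ is a cycle in $C^i$, and $a_j$ kills $\HH^i(C)$.
Hence $s(z,u)$ is a boundary, and the class of $(z,u)$ lies in the
socle.

(2) Let $(z,u)$ be a cycle in $C(x)^i$, so that $\partial z=0$ and
$\partial u=xz$. Since $I^n$ kills $\HH^{i+1}(C)$, for each
$b\in I^n$ there is $v_b\in C^i$ with $\partial v_b=bz$. Define
\[
\beta\colon I^n\times I^n\to C^i/\partial C^{i-1},\qquad
\beta(a,b)=av_b+\partial C^{i-1}.
\]
Two choices of $v_b$ differ by a cycle, and $a$ kills $\HH^i(C)$. So
$\beta$ does not depend on the choices, and it follows that $\beta$
is bilinear. We may take $v_x=u$. For $y\in I^n$ we have
\[
y(z,u)-\partial(v_y,0)=(0,\ yv_x-xv_y).
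\]
The class of $yv_x-xv_y$ modulo $\partial C^{i-1}$ is
$\beta(y,x)-\beta(x,y)$, which is zero by Lemma \ref{L:symmetry}.
Thus $y(z,u)$ is a boundary.
\end{proof}

\begin{theorem}\label{T:exponent}
Suppose $M$ has finite local cohomologies. Let $I\subseteq\m$ be an
ideal and let $n\geq1$ be such that $I^n\HH^i_\m(M)=0$ for all $i<d$.
Then every parameter ideal $\q\subseteq I^{n+1}$ for $M$ is standard
and satisfies $\ind{A}{\q}{M}=\sigma(M)$.
\end{theorem}

\begin{proof}
Let $\bx=x_1,\ldots,x_d$ generate $\q$, and put
$C_j=\check C(x_1,\ldots,x_j)$. By Proposition \ref{P:cone}(2) and
induction, $I^n\HH^i(C_j)=0$ for $i<d-j$. Proposition
\ref{P:cone}(1) then gives, for $1\leq j\leq d$,
\begin{align*}
\sd(\HH^i(C_j))&=\sd(\HH^i(C_{j-1}))+\sd(\HH^{i+1}(C_{j-1}))
&&(i\leq d-j),\\
\lambda(\HH^i(C_j))&=\lambda(\HH^i(C_{j-1}))
+\lambda(\HH^{i+1}(C_{j-1}))&&(i<d-j).
\end{align*}
By \eqref{cech} we have $\HH^0(C_d)\cong M/\q M$, so the first
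recursion yields $\sd(M/\q M)=\sigma(M)$. The second yields
\[
\lambda(\HH_j(\bx;M))
=\sum_{i=0}^{d-1}\binom{d}{i+j}\lambda(\HH^i_\m(M))
\qquad(j\geq1).
\]
Serre's formula \cite[Section 4.7]{BH} says that
$\lambda(M/\q M)-e(\q;M)$ is equal to
$\sum_{j\geq1}(-1)^{j-1}\lambda(\HH_j(\bx;M))$. Since
$\sum_{j\geq1}(-1)^{j-1}\binom d{i+j}=\binom{d-1}i$, the ideal $\q$
is standard.
\end{proof}

T. Marley, Rogers and Sakurai \cite{MRS} proved that a local ring is
Gorenstein as soon as a sufficiently high power of its maximal ideal
contains an irreducible parameter ideal. Bounds for the power, in
terms of special systems of parameters, appear in \cite{ST}. Theorem
\ref{T:exponent} gives the following bound.

\begin{corollary}
Let $d=\dim A\geq1$, and suppose $\m^n\HH^i_\m(A)=0$ for all $i<d$,
where $n\geq1$. Then $A$ is Gorenstein if and only if $\m^{n+1}$
contains an irreducible parameter ideal.
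\end{corollary}

\begin{proof}
If there is such an ideal, then $\sigma(A)=1$. Nonzero Artinian
modules have nonzero socles, so $s_d(A)=1$ and $\HH^i_\m(A)=0$ for
$i<d$. Thus $A$ is Cohen-Macaulay of type one. The converse is clear.
\end{proof}

\section{The Converse}

The first four statements of this section are reductions, most of
which will be needed again. For $\ell\geq1$, let $\val_\ell(M)$ be the
set of values $\ind{A}{\q}{M}$, where $\q$ runs over the parameter
ideals for $M$ contained in $\m^\ell$.

\begin{lemma}\label{L:values}
We have $\val_\ell(M)=\val_\ell(\hat M)$. If $x\in\m^\ell$ is part
of a system of parameters for $M$, then
$\val_\ell(M/xM)\subseteq\val_\ell(M)$.
\end{lemma}

\begin{proof}
Only the inclusion $\val_\ell(\hat M)\subseteq\val_\ell(M)$ needs an
argument. Let $\bx$ be a system of parameters for $\hat M$ in
$\m^\ell\hat A$. Take $c\geq\ell$ with
$\m^c\hat M\subseteq(\bx)\hat M$, and choose $y_i\in A$ with
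$y_i-x_i\in\m^{c+1}\hat A$. Then $y_i\in\m^\ell$, and
$(\by)\hat M=(\bx)\hat M$ by Nakayama's lemma. So
$M/(\by)M\cong\hat M/(\bx)\hat M$.
\end{proof}

\begin{lemma}\label{L:cut}
Suppose $A$ is complete and $1\leq c\leq p(M)$. For every $\ell$
there are $x_1,\ldots,x_{d-c-1}\in\m^\ell$, forming part of a system
of parameters for $M$, such that $M/(x_1,\ldots,x_{d-c-1})M$ has an
associated prime $\p$ with $\dim A/\p=c$.
\end{lemma}

\begin{proof}
Choose $i<d$ and a prime $\p$ in the support of $K^i(M)$ with
$\dim A/\p=c$. Write $A$ as a quotient of a complete regular local
ring $R$ of dimension $\rho$. By local duality,
$K^i(M)\cong\Ext_R^{\rho-i}(M,R)$. The localization of $R$ at the
preimage of $\p$ has dimension $\rho-c$, so the Auslander-Buchsbaum
formula gives
\[
\depth M_\p\leq i-c\leq d-c-1.
\]
If $d=c+1$, then $\p$ is associated to $M$ and we are done. If
$d>c+1$, it suffices by induction to find a parameter $x\in\p^\ell$
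with $\depth(M/xM)_\p\leq d-c-2$.

Choose $x\in\p^\ell$ outside those associated primes of $M$ that do
not contain $\p$. Since $c<d$, it is a parameter for $M$. If
$\depth M_\p>0$, then $x$ is regular on $M_\p$ and the depth drops
by one. Otherwise $\p$ is the annihilator of some $v\in M$. Since
$xv=0$, the Artin-Rees lemma allows us to replace $x$ by a power for
which $Av\cap xM=0$. Then $\p$ is associated to $M/xM$, so the depth
remains zero.
\end{proof}

\begin{lemma}\label{L:H0}
Let $W=\HH^0_\m(M)$. For all deep parameter ideals $\q$,
\[
\ind{A}{\q}{M}=\sd(W)+\ind{A}{\q}{M/W}.
\]
\end{lemma}

\begin{proof}
Put $\bar M=M/W$ and choose $f\in\m$ regular on $\bar M$. By the
Artin-Rees lemma there are $\ell,c\geq1$ with $\m^\ell M\cap W=0$ and
$(\m^{\ell+c}\bar M:_{\bar M}f)\subseteq\m^\ell\bar M$. If
$\q\subseteq\m^{\ell+c}$, then
\[
0\to W\to M/\q M\to\bar M/\q\bar M\to0
\]
is exact, and each socle element on the right is represented by some
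$u\in\m^\ell M$. We have $\m u\subseteq(\q M+W)\cap\m^\ell M=\q M$.
Hence the sequence of socles is exact.
\end{proof}

Let $\kappa(\q;M)$ be the socle dimension of the kernel of the
canonical map $M/\q M\to\HH^d_\m(M)$. As in \cite[Section 3]{R}, we
use the lemma of Goto and Sakurai \cite[Lemma 3.12]{GS} that, for any
finitely generated $M$, this map is surjective on socles for all deep
$\q$. Let $G\subseteq\check C$ be the subcomplex with
$G^i=\check C^i$ for $i<d$ and $G^d=\partial\check C^{d-1}$. Its
cohomology is $\HH^i_\m(M)$ in degrees $i<d$, and is zero in degree
$d$.

\begin{proposition}\label{P:kernel}
Let $\bx$ be a system of parameters for $M$, and let $\q=(\bx)$.
\begin{enumerate}
\item $\ind{A}{\q}{M}\leq s_d(M)+\kappa(\q;M)$, with equality for all
deep $\q$.
\item $\kappa(\q;M)=\sd(\HH^0(G(\bx)))$.
\item If $A$ is complete and $\depth M\geq d-1$, then
\[
\kappa(\q;M)=\mu\bigl(\HH_1(\bx;K^{d-1}(M))\bigr).
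\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the left exactness of the socle and the lemma
of Goto and Sakurai. The quotient $\check C/G$ is $\HH^d_\m(M)$,
placed in degree $d$. So $(\check C/G)(\bx)$ vanishes in negative
degrees, and \eqref{cech} gives an exact sequence
\[
0\to\HH^0(G(\bx))\to M/\q M\to(0:_{\HH^d_\m(M)}\q).
\]
The last map is the canonical one, up to sign. Indeed, each of the
two maps is induced by a lifting of the projection
$\Hom_A(\Kos(\bx),M)\to M$ to $\mathbf R\Gamma_\m(M)$ in the derived
category, and this lifting is unique because its source has
cohomology of finite length. This proves (2).

In (3), the complex $G$ is quasi-isomorphic to $\HH^{d-1}_\m(M)$,
placed in degree $d-1$. Hence
$\HH^0(G(\bx))\cong\HH_{d-1}(\bx;\HH^{d-1}_\m(M))$. By the
self-duality of the Koszul complex, the Matlis dual of this module is
$\HH_1(\bx;K^{d-1}(M))$.
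\end{proof}

The two parameter ideals compared in the next proof are modeled on
those in Rogers' example \cite[Section 4]{R}.

\begin{theorem}\label{T:converse}
The following conditions are equivalent.
\begin{enumerate}
\item $M$ has finite local cohomologies.
\item $\ind{A[\eps]}{Q}{M[\eps]}=\sigma(M)$ for all deep parameter
ideals $Q\subseteq A[\eps]$ for $M[\eps]$.
\item The index is eventually constant on the $A[\eps]$-module
$M[\eps]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $i$th local cohomology module of $M[\eps]$ is
$\HH^i_\m(M)[\eps]$, whose socle over $A[\eps]$ has dimension
$s_i(M)$. So (1) implies (2) by Theorem \ref{T:exponent}. Clearly (2)
implies (3).

Suppose that (3) holds and that $p(M)\geq1$. By Lemma \ref{L:values}
and Lemma \ref{L:cut} with $c=1$, we may assume that $A$ is complete,
that $d=2$, and that $M$ has an associated prime $\p$ with
$\dim A/\p=1$. By Lemma \ref{L:H0}, applied to $M[\eps]$, we may
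replace $M$ by $M/\HH^0_\m(M)$. So we may also assume
$\depth M\geq1$.

Put $K=K^1(M)$. Local duality shows that $\p$ lies in the support of
$K$, so $\dim K=1$. Let $H=\HH^0_\m(K)$ and $\bar K=K/H$; then
$\bar K\neq0$. Since $\Hom_A(A[\eps],A)\cong A[\eps]$, we have
$K^1(M[\eps])\cong K[\eps]$. By (3) and Proposition \ref{P:kernel},
there is an $\ell$ such that
\begin{equation}\label{constant}
\mu_{A[\eps]}\bigl(\HH_1(x_1,x_2;K[\eps])\bigr)
\end{equation}
has the same value for all systems of parameters $x_1,x_2$ for
$M[\eps]$ in $\m^\ell A[\eps]$.

Choose a parameter $z\in\m^\ell$ for $M$ with $zK=0$, and extend it
to a system of parameters $a,z$ in $\m^\ell$. Then $K/aK$ has finite
length, so $a$ is regular on $\bar K$. After replacing $a$ by a
power we have $(0:_Ka)=H$. For the system $a,z$ the Koszul homology
in \eqref{constant} is $H[\eps]\oplus(K/aK)[\eps]$. So
\eqref{constant} equals
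\begin{equation}\label{first}
\mu(H)+\mu(K)\leq2\mu(H)+\mu(\bar K).
\end{equation}

Now consider the system of parameters $a^2,\ a\eps+z$. The module of
Koszul $1$-cycles is
\[
Z=\{(f,g)\in K[\eps]\oplus K[\eps]:\ a^2f+a\eps g=0\}.
\]
Each boundary has the form $a(\eps h,-ah)$ with $h\in K[\eps]$, and
$(\eps h,-ah)\in Z$. Hence \eqref{constant} equals
$\mu_{A[\eps]}(Z)$. Write $f=f_0+f_1\eps$ and $g=g_0+g_1\eps$. Then
$(f,g)\in Z$ if and only if $f_0\in H$ and $af_1+g_0\in H$, so there
is an $A$-linear surjection
\[
Z\to H\oplus H\oplus\bar K\oplus\bar K/a\bar K,\qquad
(f,g)\mapsto(f_0,\ af_1+g_0,\ \bar f_1,\ \bar g_1).
\]
It sends $\eps(f,g)$ to $(0,af_0,\bar f_0,\bar g_0)$. This is zero,
because $f_0\in H$ and $g_0\in aK+H$. Therefore
\[
\mu_{A[\eps]}(Z)=\mu_A(Z/\eps Z)\geq2\mu(H)+2\mu(\bar K).
\]
Since $\bar K\neq0$, this contradicts \eqref{first}.
\end{proof}

\section{Boundedness}

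A module over a commutative ring is \emph{coherent} if it is finitely
generated and all its finitely generated submodules are finitely
presented. Coherent modules are closed under kernels, cokernels and
extensions. The idea of expressing uniform bounds on syzygies as
coherence over a direct power of the ring goes back to Soublin
\cite{So}, and the special role of dimension two for such bounds is
known from \cite[Chapter 3]{Sa} and \cite{G}. We prove the form that
we need.

\begin{proposition}\label{P:coherent}
Suppose $A$ is complete. Let $D$ be a complex whose cohomology
modules are finitely generated of dimension at most two. For fixed
$i$ and $r$, the numbers $\mu(\HH^i(D(\bx)))$ are bounded as $\bx$
runs over all sequences of $r$ elements of $A$.
\end{proposition}

\begin{proof}
Let $\Pi=A^\NN$ be the product of countably many copies of $A$. We
claim that $L^\NN$ is a coherent $\Pi$-module whenever $L$ is
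finitely generated and $\dim L\leq2$. Products are exact, so a prime
filtration reduces us to the case $L=B=A/\p$. The $\Pi$-module
$B^\NN$ is cyclic, and a $\Pi$-linear map $\Pi^m\to B^\NN$ is a
product of $A$-linear maps $A^m\to B$. It is thus enough to bound,
for each $m$, the number of generators of the kernel of a map
$A^m\to B$. At the cost of $m\,\mu(\p)$ generators we may instead
consider maps $f\colon B^m\to B$.

By Cohen's structure theorem, $B$ is finite over a regular local
subring $R$ of dimension at most two. Fix a presentation
$R^b\to R^a\to B\to0$, and lift $f$ to a map $R^{am}\to R^a$. Then
$\ker f$ is a homomorphic image of the kernel of the combined map
$R^{am}\oplus R^b\to R^a$. That kernel is a second syzygy over $R$,
so it is free, of rank at most $am+b$. This proves the claim.

Now let $\bx^{(\nu)}$, for $\nu\in\NN$, be any sequences of $r$
elements of $A$. Together they form a sequence $\boldsymbol\xi$ of
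$r$ elements of $\Pi$. By the claim, $D^\NN$ has coherent cohomology.
By \eqref{cone} and induction on $r$, so does
$D^\NN(\boldsymbol\xi)$. In particular
\[
\HH^i(D^\NN(\boldsymbol\xi))=\prod_\nu\HH^i(D(\bx^{(\nu)}))
\]
is finitely generated over $\Pi$. A finite generating set projects to
a generating set of each factor. So the numbers
$\mu(\HH^i(D(\bx^{(\nu)})))$ cannot tend to infinity.
\end{proof}

\begin{theorem}\label{T:bounded}
If $p(M)\leq2$, then $\ind{A}{\q}{M}$ is bounded as $\q$ runs over
all parameter ideals for $M$.
\end{theorem}

\begin{proof}
We may assume that $A$ is complete. The cohomology modules of
$D=\Hom_A(G,E)$ are the $K^i(M)$ with $i<d$, and the Matlis dual of
$\HH^0(G(\bx))$ is $\HH^{-d}(D(\bx))$. By Proposition
\ref{P:kernel},
\[
\ind{A}{(\bx)}{M}\leq s_d(M)+\mu(\HH^{-d}(D(\bx)))
\]
for every system of parameters $\bx$. The complex $D$ does not depend
on $\bx$, so Proposition \ref{P:coherent} applies.
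\end{proof}

For the other direction we use four-generated ideals of height three
with large socles. It is known that such ideals arise as links of the
Gorenstein ideals of Buchsbaum and Eisenbud \cite{BE}; compare also
\cite[Example 3.9]{GSu}. We need a family defined over $\ZZ$, so that
it can be carried into an arbitrary local ring. In $T=\ZZ[X,Y,Z]$
define
\[
h_{-1}=0,\qquad h_0=1,\qquad h_{c+1}=Zh_c-XYh_{c-1}\quad(c\geq0).
\]
We regard $\ZZ$ as the $T$-module $T/(X,Y,Z)$.

\begin{lemma}\label{L:universal}
Let $r\geq1$ and $J=(X^r,Y^r,h_r,h_{r+1})$. Put
$w_j=X^{r-1}Y^jh_{r-1-j}$ for $0\leq j<r$, and let
$J'=J+(w_0,\ldots,w_{r-1})$. Then $J'/J\cong\ZZ^r$ as a $T$-module,
with basis the classes of the $w_j$. Moreover, $T/J'$ has a finite
filtration by $T$-submodules whose factors are isomorphic to $\ZZ$.
\end{lemma}

\begin{proof}
The polynomial $h_c$ is homogeneous of degree $c$ and monic of degree
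$c$ in $Z$. So the elements $X^aY^bh_c$ with $a,b,c\geq0$ form a
homogeneous $\ZZ$-basis of $T$. Let $J_0$ be the span of those for
which
\[
a\geq r\quad\text{or}\quad b\geq r\quad\text{or}\quad
\min\{a,b\}+c\geq r.
\]
It is stable under $X$ and $Y$. It is stable under $Z$ because
\begin{equation}\label{timesZ}
Z\cdot X^aY^bh_c=X^aY^bh_{c+1}+X^{a+1}Y^{b+1}h_{c-1}.
\end{equation}
Hence $J\subseteq J_0$. The recursion shows that $h_c\in J$ for all
$c\geq r$. From $XYh_c=Zh_{c+1}-h_{c+2}$ and induction on $b$, we get
$(XY)^bh_c\in J$ whenever $b+c\geq r$. Thus $J=J_0$.

The $w_j$ are distinct basis elements outside $J$. The description of
$J$ and \eqref{timesZ} show that $Xw_j$, $Yw_j$ and $Zw_j$ lie in
$J$. This proves the first assertion, and shows that $J'$ is also
spanned by basis elements. So $T/J'$ is graded, and is free of finite
rank over $\ZZ$. Refining its filtration by degree gives the second
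assertion.
\end{proof}

We also need a familiar estimate for Koszul homology.

\begin{lemma}\label{L:koszul}
Let $L$ be a finitely generated $A$-module, and let
$y_1,\ldots,y_s\in\m$, where $s\geq1$, be such that
$L/(y_1,\ldots,y_s)L$ has finite length. Then
$\lambda(\HH_1(y_1^m,\ldots,y_s^m;L))=O(m^{s-1})$ as $m\to\infty$.
\end{lemma}

\begin{proof}
For large $m$ the module $L'=(0:_Ly_1^m)$ does not depend on $m$. This
settles the case $s=1$. For $s>1$, put $\by=y_2^m,\ldots,y_s^m$ and
consider the exact sequence
\[
L'/(\by)L'\to\HH_1(y_1^m,\by;L)\to\HH_1(\by;L/y_1^mL).
\]
The first term has length at most
$m^{s-1}\lambda(L'/(y_2,\ldots,y_s)L')$. The module $L/y_1^mL$ has a
filtration with the $m$ factors
\[
y_1^jL/y_1^{j+1}L\cong L/\bigl(y_1L+(0:_Ly_1^j)\bigr),
\qquad 0\leq j<m.
\]
Only finitely many different modules appear on the right as $j$
varies. By induction on $s$, the last term of the sequence has length
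$m\cdot O(m^{s-2})$.
\end{proof}

\begin{theorem}\label{T:unbounded}
If $p(M)\geq3$, then for all $\ell,r\geq1$ there is a parameter ideal
$\q\subseteq\m^\ell$ for $M$ with $\ind{A}{\q}{M}\geq r$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:values} and \ref{L:cut} we may assume that $d=4$,
and that some $v\in M$ has a prime annihilator $\p$ with
$\dim A/\p=3$. As in the proof of Lemma \ref{L:cut}, choose a
parameter $z\in\p^\ell$ for $M$ with $Av\cap zM=0$. Then
$A/\p\cong Av$ embeds in $L=M/zM$. Let $y_1,y_2,y_3\in\m^\ell$ be a
system of parameters for $L$. It is also one for $A/\p$.

Given $m\geq1$, let $\by=y_1^m,y_2^m,y_3^m$, and put $\fb=(\by)$ and
$B=A/(\p+\fb)$. Then
\begin{equation}\label{large}
\lambda(B)\geq e(\fb;A/\p)\geq m^3.
\end{equation}
Make $A$ a $T$-algebra by sending $X,Y,Z$ to $y_1^m,y_2^m,y_3^m$.
With the notation of Lemma \ref{L:universal}, set
\[
\q=(X^r,\ Y^r,\ h_r,\ h_{r+1}+z)A\subseteq\m^\ell.
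\]
Since $h_c\equiv Z^c$ modulo $XY$, the radical of $\q$ contains
$y_1,y_2,y_3$ and $z$. So $\q$ is a parameter ideal for $M$.

As $zv=0$, we have $Jv\subseteq\q M$. Hence $\p+\fb$ kills the class
of each $w_jv$ in $M/\q M$, and these classes define a map
$\phi\colon B^r\to M/\q M$. The composite of $\phi$ with the
projection $M/\q M\to L/JL$ factors as
\[
B^r\xrightarrow{\ \alpha\ }(L/\fb L)^r\cong(J'/J)\otimes_TL
\xrightarrow{\ \gamma\ }L/JL.
\]
The kernel of $\alpha$ is a quotient of $\HH_1(\by;L/Av)^r$, and the
kernel of $\gamma$ is a quotient of $\Tor_1^T(T/J',L)$. Since
$\Tor_1^T(\ZZ,L)=\HH_1(\by;L)$, the filtration in Lemma
\ref{L:universal} gives
\[
\lambda(\ker\phi)\leq r\,\lambda(\HH_1(\by;L/Av))
+\operatorname{rank}_\ZZ(T/J')\,\lambda(\HH_1(\by;L)).
\]
By Lemma \ref{L:koszul} the right side is $O(m^2)$.

Let $N=\ind{A}{\q}{M}$. Then $M/\q M$ embeds in $E^N$. The image of
$\phi$ is a $B$-module, so it embeds in $\Hom_A(B,E)^N$, which has
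length $N\lambda(B)$. Therefore
\[
N\lambda(B)\geq r\lambda(B)-\lambda(\ker\phi).
\]
By \eqref{large} we have $\lambda(\ker\phi)<\lambda(B)$ for large
$m$, and then $N\geq r$.
\end{proof}

\begin{corollary}\label{C:necessary}
If the index is eventually constant on $M$, then $p(M)\leq2$, and the
index is bounded on the set of all parameter ideals for $M$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:unbounded} and then Theorem \ref{T:bounded}.
\end{proof}

\section{Examples}

Following \cite[Section 4]{R}, we obtain our rings by idealization.
Let $S=k[[t_1,\ldots,t_d]]$, where $k$ is any field, and let $\n$ be
its maximal ideal. For a finitely generated $S$-module $L$, the
idealization $A=S\ltimes L$ is the ring $S\oplus L$ in which $L$ is
an ideal of square zero. It is a complete local ring of dimension
$d$. From the exact sequence of $A$-modules $0\to L\to A\to S\to0$ we
obtain
\begin{equation}\label{idealization}
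\HH^i_\m(A)\cong\HH^i_\n(L)\quad(i<d),\qquad
\HH^d_\n(L)\subseteq\HH^d_\m(A),
\end{equation}
where $A$ acts on the local cohomology of $L$ through $S$.

\begin{definition}
Let $K$ be a finitely generated torsion $S$-module with minimal
presentation $F_1\xrightarrow{\psi}F_0\to K\to0$. Write
$(-)^*=\Hom_S(-,S)$. The \emph{transpose} $\Tr K$ is the cokernel of
$\psi^*$.
\end{definition}

Since $K$ is torsion, $\psi^*$ is injective. Hence
$\depth\Tr K\geq d-1$, and local duality gives
\[
K^{d-1}(\Tr K)\cong K,\qquad K^d(\Tr K)\cong\ker\psi.
\]
In particular, $\Tr K$ has dimension $d$ when $K$ has projective
dimension at least two.

Our first example shows that the exponent in Theorem \ref{main}(1) is
optimal.

\begin{example}\label{E:sharp}
Let $d,n\geq1$ and $K=S/(t_1^n,t_2,\ldots,t_d)$. Put
\[
L=\Tr K=S^d/S\cdot(t_1^n,t_2,\ldots,t_d),\qquad A=S\ltimes L.
\]
By \eqref{idealization}, $\m^n$ kills $\HH^i_\m(A)$ for $i<d$, and
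$s_{d-1}(A)=1$. The module $\ker\psi$ is minimally generated by the
$\binom d2$ Koszul relations, so $s_d(A)\geq\max\{1,\binom d2\}$.
Thus $\sigma(A)\geq\binom d2+2$.

Let $\q=(t_1^n,t_2^{n+1},\ldots,t_d^{n+1})$ and $\bar S=S/\q$. Then
\[
L/\q L=\bar S\oplus L',\qquad
L'=\bar S^{d-1}/\bar S\cdot(t_2,\ldots,t_d).
\]
This is a faithful $\bar S$-module, so the socle of
$A/\q A=\bar S\ltimes L/\q L$ is the socle of $L/\q L$. Since
$\bar S$ is Gorenstein, $\sd(L')=\mu(\Hom_{\bar S}(L',\bar S))$. The
module $\Hom_{\bar S}(L',\bar S)$ consists of the relations on
$t_2,\ldots,t_d$ over $\bar S$. It is generated by the $\binom{d-1}2$
Koszul relations and the $d-1$ relations $t_j^n\cdot t_j=0$. Hence
\[
\ind{A}{\q A}{A}\leq1+\binom d2<\sigma(A).
\]
As $\q A\subseteq\m^n$, the index is not constant on the parameter
ideals in $\m^n$.
\end{example}

For the remaining examples, let $\q$ be a parameter ideal of $S$ and
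put
\[
\delta(\q;L)=\sd\bigl(\ker(L/\q L\to\HH^d_\n(L))\bigr)
-\sum_{i=0}^{d-1}\binom di s_i(L).
\]
We allow $\dim L<d$, in which case the kernel is all of $L/\q L$.
Note that $\delta(\q;-)$ is additive on direct sums.

\begin{lemma}\label{L:idealization}
Let $A=S\ltimes L$. For all deep parameter ideals $Q$ of $A$,
\[
\ind{A}{Q}{A}=\sigma(A)+\delta(\q;L),
\]
where $\q$ is the image of $Q$ in $S$.
\end{lemma}

\begin{proof}
The $d$ generators of $Q$ form a regular sequence on $S$. So the
sequence $0\to L/\q L\to A/Q\to S/\q\to0$ is exact, and
$S/\q\to\HH^d_\n(S)$ is injective. Together with
\eqref{idealization}, this shows that the canonical maps
$L/\q L\to\HH^d_\n(L)$ and $A/Q\to\HH^d_\m(A)$ have the same kernel.
Since $s_i(A)=s_i(L)$ for $i<d$, the result follows from Proposition
\ref{P:kernel}(1).
\end{proof}

\begin{example}[Polynomial type one]\label{E:one}
Let $d\geq2$. For $1\leq c<d$ put
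\[
R_c=S/\bigl((t_2,\ldots,t_{c+1})\n+(t_{c+2},\ldots,t_d)\bigr),
\qquad L_c=\Tr R_c.
\]
The ring $R_c$ has dimension one and depth zero, and
$\n^2R_c=t_1^2k[[t_1]]$. So any parameter ideal $\q\subseteq\n^2$ of
$S$ has generators $\bx$ whose images in $R_c$ are
$t_1^m,0,\ldots,0$, for some $m$. Therefore
\[
\HH_1(\bx;R_c)\cong(0:_{R_c}t_1^m)\oplus(R_c/t_1^mR_c)^{d-1}
\cong k^c\oplus(R_c/t_1^mR_c)^{d-1}.
\]
Since $s_{d-1}(L_c)=1$, Proposition \ref{P:kernel}(3) gives
\begin{equation}\label{deltaL}
\delta(\q;L_c)=(c+d-1)-d=c-1.
\end{equation}
Thus $A=S\ltimes L_1$ has polynomial type one, and every deep
parameter ideal of $A$ has index $\sigma(A)$. For $d=2$ this is the
ring
\[
k[[t,u,v,w]]/(v^2,\ vw,\ w^2,\ tuv+u^2w).
\]

For comparison, let $L=S/(t_2^2,t_3,\ldots,t_d)$ and $m\geq2$. Then
$\sd(L/\q L)$ is $1$ for $\q=(t_1^m,\ldots,t_d^m)$, and is $2$ for
$\q=(t_1^m,\ t_1^{m-1}t_2+t_2^m,\ t_3^m,\ldots,t_d^m)$. So
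$S\ltimes L$ has polynomial type one, and by Lemma
\ref{L:idealization} its index is not eventually constant. For $d=2$
this is the ring in \cite[Section 4]{R}.
\end{example}

\begin{example}[Polynomial type two]\label{E:two}
Let $d\geq3$, and put $V=S/(t_3,\ldots,t_d)$, $\fv=\n V$ and
$U=\Tr\fv$. Let $\q\subseteq\n^2$ be a parameter ideal of $S$, and
let $r=\mu(\q V)$. Choose generators $\bx$ of $\q$ such that
$x_1,\ldots,x_r$ minimally generate $\q V$ and the others kill $V$.

Since $V$ is regular of dimension two, the module $Z$ of relations on
$x_1,\ldots,x_r$ over $V$ is free of rank $r-1$, and
$\sd(V/\q V)=r-1$. The entries of these relations lie in $\fv$, so
$Z$ is also the module of Koszul $1$-cycles of $x_1,\ldots,x_r$ with
coefficients in $\fv$. The corresponding boundaries lie in $\fv Z$.
Hence
\[
\HH_1(\bx;\fv)\cong\HH_1(x_1,\ldots,x_r;\fv)\oplus(\fv/\q\fv)^{d-r}
\]
is minimally generated by $(r-1)+2(d-r)$ elements. As $s_2(V)=1$ and
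$s_{d-1}(U)=2$, we find
\begin{equation}\label{deltaUV}
\delta(\q;V)=r-1-\binom d2,\qquad \delta(\q;U)=-r-1.
\end{equation}
Let $L$ be the direct sum of $V$, $U$ and $\binom d2+2$ copies of
$L_2$. By \eqref{deltaL} and \eqref{deltaUV}, $\delta(\q;L)=0$. So
$A=S\ltimes L$ has polynomial type two, and every deep parameter
ideal of $A$ has index $\sigma(A)$. In particular, the bound in
Corollary \ref{C:necessary} is attained.

On the other hand, $r=2$ for $\q=(t_1^m,\ldots,t_d^m)$, while $r=3$
for
\[
\q=(t_1^{2m},\ t_2^{2m},\ t_1^mt_2^m+t_3^m,\ t_4^m,\ldots,t_d^m).
\]
So $S\ltimes V$ has polynomial type two, and its index is not
eventually constant. The same computation shows that the index is
eventually constant on the $S$-module $U\oplus V$, but not on its
direct summand $U$.
\end{example}

\begin{remark}
For $d=3$, the module $U$ also answers Questions 1 and 2 of
\cite{CQ2} in the negative. These concern the \emph{limit value}
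$\alpha(M)=\lim_\ell\min\val_\ell(M)$. By \eqref{deltaUV} and
Proposition \ref{P:kernel}(1), a deep parameter ideal has index
$s_3(U)+5-r$ on $U$, so $\alpha(U)=s_3(U)+2$.

The first question asks whether $\alpha$ always equals the
\emph{stable value}, which is the common index of the $C$-systems of
parameters defined in \cite{CQ2}. Such systems exist in every power
of $\n$, and their last element kills $\HH^2_\n(U)$. They therefore
have $r=2$, and the stable value of $U$ is $s_3(U)+3$. The second
question asks, in particular, whether $\alpha(M)=\sum_is_i(M)$ forces
$M$ to be sequentially Cohen-Macaulay. This equality holds for $U$.
But $U$ is not sequentially Cohen-Macaulay, since for such modules
the stable value is $\sum_is_i(M)$ \cite[Theorem 3.4]{CQ2}.
\end{remark}

\begin{remark}
By a theorem of C. Lech \cite{L}, a complete Noetherian local ring
that contains a field and has positive depth is the completion of a
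Noetherian local domain. This applies to the idealizations in
Examples \ref{E:one} and \ref{E:two}, and to the one in Example
\ref{E:sharp} when $d\geq2$. Completion changes neither the local
cohomology modules nor, by Lemma \ref{L:values}, the sets
$\val_\ell$. So each of these behaviors occurs for a local domain.
\end{remark}

\end{document}
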